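\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\title[Simple Models in Arbitrary Dimension]{Simple Models of Quasihomogeneous Projective Varieties of Arbitrary Dimension}
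\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a connected linear algebraic group $G$ has an open orbit in a smooth complex projective $n$-fold $X$. We show that $X$ is equivariantly birational to a tower of projective bundles over a toric fibration whose base and local structure come from a finite list depending only on $n$. For solvable $G$ the model is a Bott tower. For $n\le 4$ it is a tower over one of five explicit varieties, while for $n\ge5$ no finite number of varieties suffices. If $n=3$, or if $n=4$ and $G$ is not solvable, the map to the model factors into equivariant smooth blow-ups followed by blow-downs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\CC$. A variety with an action of a connected algebraic group $G$ is quasihomogeneous if $G$ has an open orbit. Kebekus \cite{Ke} asked for a list of simple varieties which contains an equivariant birational model of every quasihomogeneous variety. He gave such a list for 3-folds and linear $G$. Apart from the compactifications of $SL_2/\Gamma$, with $\Gamma$ finite and not cyclic, his models are $\PP_3$, the quadric $\QQ_3$ and certain projective bundles. For non-solvable $G$ he also factored the map to the model into equivariant smooth blow-ups followed by blow-downs.

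Sharper lists in dimension 3 come from the classification of the maximal connected algebraic subgroups of the Cremona group; see \cite{Um,MU,BFT}. Weak factorization, with blow-ups and blow-downs in any order, holds equivariantly in all dimensions \cite{AKMW}. Strong factorization for 3-folds without a group was recently obtained by Tschinkel and Zhang \cite{TZ}, who proved Oda's conjecture in dimension 3 and combined it with Cutkosky's toroidalization \cite{Cu}. They remark that a finite group can be allowed.

We give a list in every dimension, and we remove the solvability restriction from the factorization. Three definitions are needed.

A \emph{tower} over $Y$ is a sequence of equivariant morphisms $Z=Z_k\to\dots\to Z_0=Y$, $k\ge0$, in which each $Z_i$ is the projectivization of a vector bundle on $Z_{i-1}$. It is a \emph{Bott tower} if $Y$ is a point and each of these bundles is a sum of two line bundles.

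A \emph{toric fibration} is a surjective morphism $Y\to B$ of normal projective varieties whose general fiber is toric. A class of such morphisms has \emph{finitely many local types} if only finitely many $B$ occur, and each has a finite cover by analytically open sets $O$ such that the restrictions $Y|_O$ form finitely many isomorphism classes over $O$.

Finally, let $S_1,\dots,S_l$ be the simple factors of a Levi subgroup of $G$. Put $r(G)=\sum r_i$, where $r_i$ is the least codimension of a proper parabolic subgroup of $S_i$. Thus $r(G)\ge1$ unless $G$ is solvable.

\begin{thm}\label{main}
For every $n$ there is a class $\mathcal T_n$ of toric fibrations, with finitely many local types, such that the following holds. Let a connected linear algebraic group $G$ act with finite kernel and with an open orbit on a smooth projective $n$-fold $X$. Then there is an equivariant birational map $X\dashrightarrow Z$, where $Z$ is a tower over a smooth projective variety $Y$ and $Y$ has an equivariant toric fibration belonging to $\mathcal T_n$. In particular, the Betti numbers of $Z$ are bounded in terms of $n$. Moreover:
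\begin{enumerate}
\item If $G$ is solvable, $X$ is equivariantly birational to a Bott tower $Z$.
\item If $n\le4$, $X$ is equivariantly birational to a tower $Z$ over a point, a quadric $\QQ_3$ or $\QQ_4$, the quintic del Pezzo 3-fold $V_5$, or the Mukai--Umemura 3-fold $V_{22}$.
\item For each $n\ge5$, the analogue of (2) fails for every finite list of varieties.
\end{enumerate}
If $n\le r(G)+3$, each of the maps $X\dashrightarrow Z$ above factors as $X\leftarrow\tilde X\to Z$, where both arrows are sequences of blow-ups with smooth $G$-stable centers.
\end{thm}

For $n=3$, part (2) is known from the work cited above. The last assertion covers all 3-folds, and all 4-folds with non-solvable $G$. It needs neither an open orbit nor a special target:

\begin{thm}\label{fact}
Let a connected linear algebraic group $G$ act with finite kernel on smooth projective varieties $X$ and $Z$ of dimension $n\le r(G)+3$. Then every equivariant birational map $X\dashrightarrow Z$ factors as $X\leftarrow\tilde X\to Z$, where both arrows are sequences of blow-ups with smooth $G$-stable centers.
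\end{thm}

We do not prove a factorization for larger $n$. Theorem~\ref{fact} with $n=r(G)+4$ would contain Oda's conjecture for projective toric 4-folds, which to our knowledge is open.

The models are constructed in sections \ref{towers}--\ref{general}. The factorization uses the toric theorem of \cite{TZ} and an equivariant form of Cutkosky's theorem for birational morphisms, which is proved in section~\ref{toroidal}. Throughout, resolutions and principalizations are the canonical ones of \cite{BM,Wl}. They commute with local analytic isomorphisms, and so they are equivariant.

\section{Existence of Towers}\label{towers}

We first reduce to homogeneous spaces of semisimple groups. Placing the isotropy group in a minimal parabolic subgroup is a standard device; see \cite{Ti}. For solvable $G$, the resulting fibrations of the open orbit go back to Rosenlicht; see \cite{Br}. The point here is to compactify them without blowing up between the steps.

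\begin{notation}\label{setup}
Let $G/H$ be the open orbit. Let $P$ be minimal among the parabolic subgroups containing $H$, where $P=G$ is allowed. Denote its radical by $R$ and its unipotent radical by $U$. Choose a finite central cover $L_0\times S\to P/U$ such that $L_0$ acts trivially on $P/HR$, while $S$ is semisimple, simply connected and acts with finite kernel. Write $P/HR=S/K$. The preimage of $HR/U$ is then $L_0\times K$.

By minimality, $K$ lies in no proper parabolic subgroup of $S$. Hence $K$ is reductive \cite{BT} and $S/K$ is affine. If $W$ is a smooth projective equivariant compactification of $S/K$, put
$$Y_W:=G\times_PW.$$
This is a smooth projective variety. Its open orbit $G/HR$ is the complement of a divisor, possibly empty.
\end{notation}

An equivariant quasi-coherent sheaf is the union of its equivariant coherent subsheaves \cite{Th}. So an equivariant vector bundle on the open orbit of a smooth variety extends to an equivariant reflexive sheaf. The extension is locally free if the rank is one or the variety is a surface.

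\begin{lem}\label{extend}
Let $Y$ be a smooth projective $G$-variety whose open orbit $\Omega$ is the complement of a divisor $D$. Let $\cV$ be a $G$-vector bundle on $Y$. For $k\gg0$, an exact sequence $0\to\cV|_\Omega\to E_\Omega\to\cO_\Omega\to0$ of $G$-bundles extends to an exact sequence of $G$-bundles
$$0\to\cV(kD)\to E_k\to\cO_Y\to0 .$$
If $\Omega$ is affine, then $E_k\cong\cV(kD)\oplus\cO_Y$ as a vector bundle for $k\gg0$.
\end{lem}
\begin{proof}
The inclusion $j:\Omega\to Y$ is affine, so $j_*E_\Omega\to j_*\cO_\Omega$ is onto. Let $E_\infty$ be the preimage of $\cO_Y$. Choose a coherent $G$-subsheaf $E'\subset E_\infty$ which maps onto $\cO_Y$. Then $E'\cap j_*(\cV|_\Omega)\subset\cV(kD)$ for $k\gg0$, and we put $E_k:=E'+\cV(kD)$. If $\Omega$ is affine, the section $1$ lifts to a global section of $E_\infty=\bigcup E_k$. This lift splits the sequence for large $k$.
\end{proof}

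\begin{prop}\label{tower}
Suppose that $S\times_KV$ extends to an $S$-vector bundle on $W$ for every representation $V$ of $K$ with $\dim V\le n-\dim Y_W$. Then $G/H$ is the open orbit of a tower over $Y_W$. If $G$ is solvable, it is the open orbit of a Bott tower.
\end{prop}
\begin{proof}
We join $HR$ to $H$ by a chain of subgroups. The torus $R/U$ is central in $P/U$, so $HU$ is normal in $HR$ and the quotient is a torus. We descend from $HR$ to $HU$ through successive kernels of characters of $HR$, with quotient $\CC^*$ at each step.

Next refine the central series of $U$ to an $H$-stable series $U=U_0\supset U_1\supset\cdots$ whose quotients $V_j=U_j/U_{j+1}$ are irreducible $H$-modules. The image of $H\cap U_j$ in $V_j$ is a submodule. So $HU_j/HU_{j+1}$ is either a point or the affine space $V_j$. In the second case $HU_j$ acts by affine maps, whose linear part is an irreducible representation of $HU/U$. The central subgroup $(HU\cap R)/U$ acts on $V_j$ by a character, and this character extends to the torus $R/U$. Hence $V_j$ extends to a representation of $HR/U$.

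Thus each step comes with an irreducible representation $V$ of $HR/U$, of dimension at most $n-\dim Y_W$. On $L_0\times K$ it is a product $V'\otimes V''$. Extend $S\times_KV''$ to $W$ and tensor with $V'$. The kernel of $L_0\times S\to P/U$ acts trivially on this bundle, since it does so over $S/K$. We obtain a $P$-bundle on $W$, and hence a $G$-bundle $\cV$ on $Y_W$ extending $G\times_{HR}V$.

Now build the tower step by step, pulling $\cV$ back to the stage already constructed. A step with fiber $\CC^*$ is compactified by $\PP(\cV\oplus\cO)$. In an affine step, the new homogeneous space is the preimage of $1$ in an extension of $\cO$ by $\cV$ over the open orbit. It is compactified by the bundle $\PP(E_k)$ of lines in $E_k$, from lemma~\ref{extend}. In both cases the new open orbit is again the complement of a divisor.

If $G$ is solvable, then $P=R=G$ and $Y_W$ is a point. Every $V$ is one-dimensional, and all the open orbits are affine by induction. So all the bundles can be chosen split.
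\end{proof}

\section{The case that $n\le4$}\label{low}

Here the spaces $S/K$ can be listed. Let $T\subset SL_2$ be the diagonal torus and $N$ its normalizer.

\begin{lem}\label{list}
If $0<\dim S/K\le4$, then $S/K$ has an equivariant compactification $W$ among
$$\PP_2,\quad \PP_3,\quad \QQ_3,\quad V_5,\quad V_{22},\quad \PP(E),\quad \PP_4,\quad \QQ_4,\quad \PP_2\times\PP_2,$$
where $E$ is a rank-2 vector bundle on $\PP_2$.
\end{lem}
\begin{proof}
A maximal compact subgroup $S_c$ of $S$ acts isometrically, with finite kernel, on the compact form $S_c/K_c$ of $S/K$. This manifold has real dimension at most $4$, so $\dim S\le10$. The reductive group $K^0$ has codimension at most 4 and contains no simple factor of $S$.

Let $S=SL_2$. If $K=N$, take $W=\PP_2=\PP(\Lie S)$. Otherwise $K$ is finite and not cyclic. The binary tetrahedral, octahedral and icosahedral groups give $\QQ_3$, $V_5$ and $V_{22}$ \cite{MU}. If $K\subset N$ is binary dihedral of order $4m$, then $N/K$ is open in $\PP(V)$, where $V$ is induced from the character of weight $m$ of $T$. The bundle $S\times_NV$ extends to a bundle $E$ on $\PP_2$, and we take $W=\PP(E)$.

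Let $S=SL_2\times SL_2$. Up to conjugacy, $K^0$ is the diagonal $SL_2$ or $T\times T$. In the first case $S/K$ is $SL_2\subset\QQ_3$ or $PGL_2\subset\PP_3$. In the second, $K/K^0\subset(\ZZ/2)^2$ maps onto both factors. The full group gives $\PP_2\times\PP_2$. The diagonal gives the space of lines in $\PP_3$ transversal to a smooth quadric, which is open in the Grassmannian $\QQ_4$.

If $S=SL_3$, then $K^0=GL_2$. This group is its own normalizer and lies in a proper parabolic subgroup, which is excluded. If $S=SL_2^3$, then $\dim K\ge5$. So $K^0$ either has rank 3 and is not a torus, or is of type $A_1\times A_1$. Either way it contains a factor of $S$, which is excluded. Finally, if $S=Spin_5$, then $K^0=Spin_4$. So $S/K$ is an affine quadric in $\QQ_4$ or its quotient $\PP_4\setminus\QQ_3$.
\end{proof}

\begin{prop}\label{four}
If $n\le4$, then $G/H$ is the open orbit of a tower over a point, $\QQ_3$, $\QQ_4$, $V_5$ or $V_{22}$.
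\end{prop}
\begin{proof}
Let $W$ be a point or as in lemma~\ref{list}. Proposition~\ref{tower} applies, because either $\dim W\le2$ or only line bundles have to be extended. It remains to see that $Y_W$ is itself a tower over one of the five varieties.

If $W$ is a point, $Y_W=G/P$ is a product of projective spaces, quadrics, and full flag varieties of $SL_3$ or $Sp_4$. The last two are projectivized rank-2 bundles over $\PP_2$ and $\PP_3$, and the claim follows. If $W=\PP(\Lie S)$ is a plane, then $Y_W$ is a projectivized vector bundle over $G/P$. If $\dim W\ge3$, then $G/P$ is a point or $\PP_1$. In the latter case $P/R$ is the quotient of $G$ by its radical and the simple factor acting on $\PP_1$. So the action of $P$ on $W$ extends to $G$, and $Y_W\cong\PP_1\times W$.
\end{proof}

\section{The case that $n$ is arbitrary}\label{general}

We show first that towers alone do not give a finite list, and then that one toric fibration is enough to obtain one.

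\subsection{An infinite family of bases}

Let $S=SL_2\times SL_2$ and $m\ge4$. Choose $w\in N\setminus T$, and let $\zeta\in T$ have order $4m$. Let $K_m\subset S$ be generated by $1\times T$, $(w,1)$ and $(\zeta,w)$. Then $\dim S/K_m=5$. The group $K_m$ meets $T\times T$ in $\mu_{2m}\times T$, meets $1\times SL_2$ in $1\times T$, and meets $SL_2\times1$ in a group of order $4m$. It lies in no proper parabolic subgroup, so every closed subgroup containing it is reductive.

\begin{lem}\label{noproj}
There is no closed subgroup $K'\supsetneq K_m$ of $S$ with a representation $V$ such that $K'/K_m$ is an open orbit in $\PP(V)$.
\end{lem}
\begin{proof}
Suppose otherwise. Then $K'/K_m$ is connected and of positive dimension. As a $K_m$-module, $\Lie S$ is the sum of four distinct irreducible modules, namely the two Cartan subalgebras and their complements. Hence the identity component of $K'$ is $A_1\times A_2$, with $A_1\in\{1,T,SL_2\}$ and $A_2\in\{T,SL_2\}$.

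Let $A_2=SL_2$, so that $K'=K''\times SL_2$ with $K''$ finite or equal to $N$ or $SL_2$. Up to a character, the $K_m$-module $V$ is $\CC\oplus\Lie K'/\Lie K_m$. The weights of $1\times T$ therefore show that, under $A_2$, we have $V=\mathfrak{sl}_2\oplus V_0$ with $V_0$ trivial of dimension $\dim K''$. The base point $[q+v_0]$ has stabilizer $T$ in $A_2$, so $v_0\ne0$. Thus $K''$ is $N$ or $SL_2$. The characters of these groups are trivial on $A_1$, so $A_1$ fixes $q$. The stabilizer of $v_0$ in $A_1$ is infinite: for $N$ the module $V_0$ is a line, and $SL_2$ has no open orbit in a 3-dimensional module. This contradicts the finiteness of $K_m\cap(SL_2\times1)$.

Let $A_2=T$. If $A_1=SL_2$, it has an open orbit in $\PP_3$ with stabilizer of order $4m$. But only the orders 2 and 12 occur. If $A_1=T$, then $K'=N\times N$ and $K'/K_m=T/\mu_{2m}\cong\CC^*$. The commuting elements $(w,1)$ and $(1,w)$ act by $z\mapsto1/z$ and $z\mapsto-z$. Any lifts of these maps to $GL_2$ anticommute, which is a contradiction.
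\end{proof}

\begin{prop}\label{infinite}
Let $n\ge5$ and $G=S\times SL_{n-4}$. There is no finite set of projective varieties such that every $S/K_m\times\PP_{n-5}$ is the open orbit of a tower over one of them.
\end{prop}
\begin{proof}
The isotropy group is $K_m\times P'$, where $P'$ is the stabilizer of a point of $\PP_{n-5}$. Its overgroups are the products $K'\times P'$ and $K'\times SL_{n-4}$. A tower over $Y$ gives a chain of overgroups. Since $G$ is simply connected and semisimple, the tautological line bundles can be linearized. So each quotient in the chain is an open orbit in the projectivization of a representation.

Consider the first step in which $K_m$ is enlarged, say to $K'$. By lemma~\ref{noproj}, the second factor must grow as well. The quotient $K'/K_m\times\PP_{n-5}$ then has both non-constant regular functions and complete curves. No open subset of a projective space has both.

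Hence there is no such step, and the generic stabilizer of $S$ on $Y$ is $K_m$. For a fixed $Y$ there are only finitely many conjugacy classes of homomorphisms $S\to\Aut^0(Y)$, so $Y$ serves only finitely many $m$.
\end{proof}

\subsection{The construction of toric fibrations}

We return to notation~\ref{setup}. The next lemma is a standard use of the space of closed subgroups of a compact group; compare \cite[IV.3]{tD}.

\begin{lem}\label{jordan}
A semisimple group $S$ has a finite set of reductive subgroups $\hat K$ with the following property. Every reductive subgroup has a conjugate $K$ such that $\hat K=T_1K$ for one of them, where $T_1$ is the connected center of $\hat K^0$.
\end{lem}
\begin{proof}
It suffices to prove this for closed subgroups of the compact form $S_c$. These form a compact space in the Hausdorff metric. So it is enough to show that, if $K_i\to\hat K$, then $K_i$ has the required conjugate for large $i$. By \cite{MZ}, after conjugating by elements tending to $1$, we have $K_i\subset\hat K$. Divide by $T_1$. Now $\hat K^0$ is semisimple, and we must exclude that $K_i\ne\hat K$ along a subsequence.

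In any fixed representation of $\hat K$, the groups $K_i$ and $\hat K$ have the same invariants for large $i$. Apply this to the orthogonal projection onto $\Lie K_i$, viewed in $\operatorname{End}(\Lie\hat K)$. It follows that $\Lie K_i$ is a $\hat K$-stable ideal. There are finitely many ideals, so after passing to a subsequence and a quotient we may assume that the $K_i$ are finite. By Jordan's theorem there is an $e$ such that the $e$-th powers in each $K_i$ commute. The same holds in $\hat K$. Thus $\hat K^0$ is abelian, hence trivial, and $K_i=\hat K$ for large $i$.
\end{proof}

\begin{prop}\label{fibration}
Fix $S$. For each reductive $K\subset S$ one can choose a smooth projective equivariant compactification $W$ of $S/K$ and an equivariant toric fibration $W\to B_0$ such that
\begin{enumerate}
\item only finitely many $S$-varieties $B_0$ occur, and the fibrations have finitely many local types;
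\item every bundle $S\times_KV$ extends to an $S$-vector bundle on $W$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix one group $\hat K$ from lemma~\ref{jordan}, and consider the $K$ with $T_1K=\hat K$.

\emph{The base.} Choose a smooth projective $S\times S$-compactification of $S$ with an effective ample divisor whose support is the boundary. For the right action of $\hat K$, all points of $S$ are stable. Kirwan's partial desingularization \cite{Ki,ER} leaves the stable locus unchanged and makes all semistable points stable. It is canonical, hence compatible with the left action of $S$. We get a smooth $S\times\hat K$-variety $\cP\supset S$ on which $\hat K$ has finite stabilizers, with an affine geometric quotient map onto a projective variety $B_0=\cP/\hat K$. By Luna's slice theorem, $B_0$ has a finite analytic open cover by sets
$$O=O'/\Delta,\qquad \cP|_O\cong\hat K\times_\Delta O',\qquad \Delta\subset\hat K\text{ finite}.$$
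None of this depends on $K$.

\emph{The fiber.} The group $K$ acts on $T_1$ through a finite group. So it normalizes a subtorus $T_2$ with $T_2K=\hat K$ and $T_2\cap K$ finite. Then $\hat K/K$ is the torus $A=T_2/(T_2\cap K)$. The group $\hat K$ acts on it through $A\rtimes\Gamma$, where $\Gamma\subset\Aut(A)$ is the finite image of $K$. By the Jordan--Zassenhaus theorem there are finitely many pairs $(A,\Gamma)$ up to isomorphism. For each, fix a smooth projective $A\rtimes\Gamma$-compactification $F$ of $A$.

The geometric quotient $W_0=(\cP\times F)/\hat K$ exists and is projective, as one sees from a polarization in which the first factor dominates. It contains $S/K$ as an open orbit and maps to $B_0$. Let $W$ be obtained by resolving $W_0$ and then principalizing the ideal of the complement of $S/K$. The general fiber of $W\to B_0$ is an equivariant compactification of $A$, hence toric.

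We have $W_0|_O=(O'\times F)/\Delta$. This space and its boundary are determined, over $O$, by $F$ and the conjugacy class of $\Delta\to A\rtimes\Gamma$. A finite group has only finitely many conjugacy classes of homomorphisms to an algebraic group. Since local analytic isomorphisms lift to $W$, this proves (1).

\emph{The bundles.} The homomorphism $K':=T_2\rtimes K\to\hat K$ is onto with finite kernel. Let $F'$ be the normalization of $F$ in $T_2$. Then $W_0=(\cP\times F')/K'$. Over $S/K$ this is the quotient of $S\times T_2$ by a free action. Let $Q$ be the normalized closure of $S\times T_2$ in $(\cP\times F')\times_{W_0}W$, with projection $\pi:Q\to W$. View $V$ as a $K'$-module and put
$$\cV:=(\pi_*\cO_Q\otimes V)^{K'}.$$
This $S$-sheaf extends $S\times_KV$.

Let $\Delta'\subset K'$ be the preimage of $\Delta$. By the slices, \'etale locally $Q=K'\times_{\Delta'}Q'$, where $Q'$ is a finite normal cover of $W$, unramified outside a normal crossing divisor. Such a cover has quotient singularities. So it is Cohen--Macaulay, and therefore flat over $W$. Hence $\cV=(\cO_{Q'}\otimes V)^{\Delta'}$ is locally free.
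\end{proof}

\section{Equivariant Toroidalization}\label{toroidal}

This section is independent of the previous ones, and $G$ need not have an open orbit. Fix a smooth $G$-variety $\Omega$ of dimension $n\ge3$. A \emph{model} is a smooth projective $G$-variety containing $\Omega$ as the complement of a simple normal crossing divisor, the boundary. Morphisms of models are the identity on $\Omega$. A \emph{modification} is a sequence of blow-ups whose centers are smooth and $G$-stable, lie in the boundary, and have normal crossings with it. The \emph{strata} are the components of the intersections of boundary components. They are $G$-stable.

An \emph{$a$-point} lies on exactly $a$ boundary components. Near it we use analytic coordinates consisting of equations $u_1,\dots,u_a$ of these components and of \emph{free} coordinates $y_j$. Monomials are monomials in the $u_i$. The \emph{log vector fields} are generated by $u_i\partial_{u_i}$ and $\partial_{y_j}$, and the \emph{log forms} by $du_i/u_i$ and $dy_j$. An ideal is monomial exactly if it is stable under log vector fields. The \emph{rank} of a morphism is that of the pull-back of log forms. The morphism is \emph{log \'etale} if its rank is $n$ everywhere. The blow-up of a stratum is an example.

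\begin{prop}\label{tor}
Let $Y\to X$ be a morphism of models, and assume that all orbits in $X$ have codimension at most 3. Then there are modifications $Y'\to Y$ and $X'\to X$ such that $Y'\to X'$ is a log \'etale morphism.
\end{prop}

For 3-folds without a group this is due to Cutkosky \cite{Cu}. We borrow the use of logarithmic Fitting ideals from \cite{BBGM,Ji}, the logarithmic order from \cite{ATW}, and the idea of good points from \cite{Ab}. Until subsection~\ref{slices} we assume $n=3$.

The principalization of a $G$-stable ideal $I$, trivial on $\Omega$, is a modification. Applying its functoriality to flows shows that a local log vector field preserving $I$ is tangent to all centers and lifts to a log vector field. In particular, if $I$ is monomial, only strata are blown up. A similar use of functoriality is made in \cite{AKMW}.

\subsection{Arcs and cells}

Let $\KK=\bigcup_k\CC((s^{1/k}))$, with its non-archimedean absolute value, and let $\fm=\{|c|<1\}$. An \emph{arc} is a point $\gamma\in\Omega(\KK)$. It has a center on every model $X$. For an ideal $I$, let $|I(\gamma)|$ be the largest value of $|\varphi(\gamma)|$ for $\varphi\in I$.

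The \emph{cell} $B_X(\gamma)$ consists of the arcs $\gamma'$ with the same center and with $u_i(\gamma')/u_i(\gamma)\in1+\fm$ for all $i$. The functions $\log(u_i/u_i(\gamma))$ and $y_j-y_j(\gamma)$ identify it with the polydisc $\fm^3$. The log vector fields span a lattice $L_X(\gamma)\subset T_\gamma\Omega$ over the valuation ring. The same definitions apply to surface germs with boundary.

A function germ at the center expands to a power series on the cell, with coefficients in some $\CC[[s^{1/k}]]$. For a non-zero finite system $\Phi$ of such series, let $\|\Phi\|$ be the largest absolute value of a coefficient. Let $\ord\Phi$ be the least degree in which it occurs. Both are independent of the coordinates and of the base point in the cell. We use the following standard facts.
\begin{itemize}
\item $\|\varphi\|$ is the supremum of $|\varphi|$ on the cell, and $|\varphi(\gamma')-\varphi(\gamma)|<\|\varphi\|$.
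\item If $\ord\varphi=0$, as for a monomial, then $|\varphi|=\|\varphi\|$ on the cell. Otherwise $\varphi$ has a zero, by Weierstrass preparation.
\item A morphism maps cells into cells and lattices into lattices. If it is bijective on the lattice, it is an isomorphism on the cell, by the inverse function theorem.
\end{itemize}
In particular, blow-ups of strata change neither cells nor lattices.

Call an ideal $I$ \emph{elementary} if locally $I=M\cdot(y_1,\dots,y_k,\fn)$, where $M$ is a monomial, $\fn\ne0$ is a monomial ideal, and $y_1,\dots,y_k$ are free coordinates, $k\ge0$.

\begin{lem}\label{cells}
Let $X'\to X$ be the principalization of an elementary $G$-stable ideal $I$, or a modification given by one blow-up with ideal $I$. Coordinates on $B_{X'}(\gamma)$ are obtained from those on $B_X(\gamma)$ by dividing $y_j-y_j(\gamma)$, $j\le k$, by a constant of absolute value $|(I/M)(\gamma)|$. Consequently
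\begin{align*}
B_{X'}(\gamma)&=\{\gamma'\in B_X(\gamma):|\varphi(\gamma')-\varphi(\gamma)|<|I(\gamma)|\text{ for all }\varphi\in I\},\\
L_{X'}(\gamma)&=\{\theta\in L_X(\gamma):|\theta\varphi|\le|I(\gamma)|\text{ for all }\varphi\in I\}.
\end{align*}
\end{lem}
\begin{proof}
On $X'$ the ideal $I/M$ is generated by a monomial which divides $y_1,\dots,y_k$. So the rescaled coordinates have norm at most 1 on $B_{X'}(\gamma)$. The fields $\varphi\partial_{y_j}$, with $\varphi\in I/M$ and $j\le k$, preserve $I$. So do the basic log vector fields of the remaining coordinates. All of these lift to $X'$, and they span the rescaled lattice. Now apply the inverse function theorem.
\end{proof}

We write $Y'=Y\wedge X'$ if the model $Y'$ maps to both $Y$ and $X'$, and $B_{Y'}=B_Y\cap B_{X'}$ and $L_{Y'}=L_Y\cap L_{X'}$ at every arc.

\begin{cor}\label{wedge}
Let $Y\to X$ be a morphism of models and $X'\to X$ the blow-up of a center with ideal $I$. Suppose that $Y'\to Y$ consists of blow-ups of strata and principalizations of elementary ideals $I+(M)$, with $(M)$ invertible and monomial, followed by the principalization of $I$ at a stage where $I$ is elementary. Then $Y'=Y\wedge X'$.
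\end{cor}
\begin{proof}
The inequalities of lemma~\ref{cells} need only be tested on generators. They are automatic for $M$. For elements of $I$ they hold on $B_{X'}$ and $L_{X'}$. This gives one inclusion. The other holds because $Y'$ maps to $X'$.
\end{proof}

\subsection{Making an ideal invertible}

For a morphism of models, let $J$ be the ideal of $2\times2$-minors of the pull-back of log forms. The rank is always positive, so $V(J)$ is the locus of rank one.

\begin{lem}\label{princ}
Let $W$ be a model, and consider one of the following situations.
\begin{itemize}
\item[(I)] $\fa\subset\cO_W$ is a $G$-stable ideal, trivial on $\Omega$. On a modification $W'$ of $W$, put $\cJ=\fa\cO_{W'}$.
\item[(II)] $W\to X$ is a morphism of models. On $W'$, let $\cJ$ be the ideal $J$ of $W'\to X$.
\end{itemize}
Then $\cJ$ is invertible on some modification. In case (I), each center can be taken to be a stratum, a 1-point, or a curve which near each of its points has the form $\{y=u_1=0\}$, where $y$ is a free coordinate and $\fa|_{\{y=0\}}$ is monomial.
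\end{lem}
\begin{proof}
Put $\eps=0$ in case (I) and $\eps=1$ in case (II). Let $p\in V(\cJ)$. In case (I), let the $z_i$ generate $\fa$ at $p$, and let $t$ be the product of the boundary coordinates.

In case (II), let $t$ be a boundary coordinate of $X$ at the image of $p$. Since the rank at $p$ is one, for any other boundary coordinate $u$ of $X$ there is a rational $c$ such that $\log u-c\log t$ is holomorphic at $p$. These functions and the free coordinates of $X$ give two functions $z_1,z_2$. On every modification, over a neighborhood of $p$, the ideal $\cJ$ is generated by the $\theta z_i$, where $\theta$ runs over the log vector fields with $\theta t=0$.

In both cases, coordinates can be chosen so that $t$ is a monomial.

\smallskip\noindent\emph{Step 1: the invariant.} Put $\nu(\gamma)=\eps+\ord\cJ$, computed from generators of $\cJ$ on the cell of $\gamma$. Blow-ups of strata do not change $\nu$.

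The smallest monomial ideal containing $\cJ$ is generated by the iterated log derivatives of $\cJ$. It is $G$-stable and commutes with log \'etale pull-back. Call the model \emph{clean} if this ideal is invertible, say $(M)$. This is automatic at 1-points, and can be achieved everywhere by blowing up strata.

On a clean model $\|\cJ\|=|M(\gamma)|$, and $\nu(\gamma)-\eps$ is the vanishing order, at the center, of the restriction of $\cJ/M$ to the smallest stratum through it. So $\nu$ is a function of the center. It is upper semicontinuous, since $\nu-\eps\ge k$ means that all log derivatives of $\cJ/M$ of order less than $k$ vanish. The order and norm are unchanged by restriction to the level set $t=t(\gamma)$ in the cell. On this level set, the generators of $\cJ$ in case (II) are the partial derivatives of the $z_i$. Therefore, on every modification,
\begin{equation}\label{nu}
\nu(\gamma)=\ord\bigl(z_i-\eps z_i(\gamma)\bigr)_i\quad\text{on the level set of }t,
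\end{equation}
and this system has norm $\|\cJ\|$.

Let $W$ be clean and $d=\max\nu$. If $d=\eps$, then $\cJ=(M)$. So assume $d>\eps$. We will make $\nu<d$ at all arcs, and the lemma follows by induction. The closed set $\Sigma=\{\nu=d\}$ contains no stratum. Hence it has no 3-points and finitely many 2-points.

\smallskip\noindent\emph{Step 2: charts.} At $p\in\Sigma$ take coordinates $x_1,x_2,y$, with $y$ free and $t$ independent of $y$. Write $z_i=\sum_ja_{ij}(x_1,x_2)y^j$. Let $\delta$ generate the log vector fields in $x_1,x_2$ which kill $t$. Put $b_{ij}=a_{ij}$, except that $b_{i0}=\delta a_{i0}$ in case (II). Then $M$ divides all $b_{ij}$.

After a generic linear change of the free coordinates and a renumbering, $a_{1d}/M$ is a unit. For a 2-point in case (II), note that $\delta z_i/M$ cannot have order $d-1$ on the stratum, because $\partial_yz_i/M$ would then have order at most $d-2$. Applying the implicit function theorem to $\partial_y^{d-1}z_1/M$, we subtract a function of $x_1,x_2$ from $y$ to get
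$$a_{1d}=M\cdot\text{unit},\qquad a_{1,d-1}=0 .$$
Call such data a \emph{chart}, and put $N=\{y=0\}$. Near $p$ we have $\Sigma\subset N$, so a chart at $p$ is also one at the nearby points of $\Sigma$. The ideal $\cJ|_N$ is non-zero and is generated by the $b_{ij}$ with $j\le\eps$.

A chart is \emph{good} if each $b_{ij}$ with $j<d$ is zero or a monomial times a unit. A point of $\Sigma$ is \emph{good} if it has a good chart, and \emph{bad} otherwise. These notions are $G$-invariant. Since $N$ is a surface, a chart at $p$ is good at all other nearby points of $\Sigma$. So there are finitely many bad points, and $G$ fixes them. Under blow-ups of strata, charts pull back to charts and good charts remain good.

\smallskip\noindent\emph{Step 3: blowing up a 1-point $p\in\Sigma$.} Write a chart as $(u,x,y)$, with $t$ a power of $u$. Let $\gamma$ have center $p$, and choose $c\in\KK$ with $|c|=\rho:=\max(|u(\gamma)|,|x(\gamma)|,|y(\gamma)|)$. In the system $z_i-\eps z_i(u,0,0)$, substitute $u=u(\gamma)$, $x=c\bar x$ and $y=c\bar y$. Divide by a largest coefficient and reduce modulo $\fm$.

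The terms of degree greater than $d$ are smaller than the term $\bar y^d$ of $z_1$. So we obtain polynomials $P_i(\bar x,\bar y)$ of degree at most $d$, not all zero, and without constant terms if $\eps=1$. By \eqref{nu} and lemma~\ref{cells}, the new value of $\nu(\gamma)$ is the multiplicity of the system $P_i-\eps P_i(q)$ at the reduction $q$ of $(\bar x(\gamma),\bar y(\gamma))$. This is at most $d$.

If equality holds, some $P_i$ has degree $d$. Then the largest coefficient has absolute value $|M(\gamma)|\rho^d$, and $\partial_{\bar y}^{d-1}P_1$ is a non-zero multiple of $\bar y$. It vanishes at $q$, so $\gamma$ has its center on the strict transform of $N$.

Let $e\in\{u,x\}$ define the exceptional divisor there. After making the model clean again, $y/e$ therefore gives a chart at every point of the new $\Sigma$ over $p$. Up to units,
\begin{equation}\label{transform}
a'_{ij}=e^ja_{ij},\qquad \delta'=e\delta,\qquad M'=e^dM .
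\end{equation}

\smallskip\noindent\emph{Step 4: removing the bad points.} Blow up all bad 1-points, then the double curves through the bad 2-points, and make the model clean. Repeat. New bad points lie over old ones. If the process does not stop, there is an infinite sequence of bad points $p_k$, each lying over the preceding one.

A chart at $p_0$ induces charts at all $p_k$. The surface $N_{k+1}$ arises from $N_k$ by point blow-ups, starting with $p_k$, and the $b_{ij}$ are only multiplied by monomials. By embedded resolution of plane curves, for large $k$ the boundary and the non-zero $b_{ij}$, $j<d$, define a normal crossing divisor at $p_k$. As these points are bad, from some $k$ on they are the 1-points on the strict transforms of one smooth curve $C\subset N_k$, transversal to the boundary.

By \eqref{transform}, each further round raises the order of $M|_C$ by $d$, and that of $\cJ|_C$ by $\eps$. The latter order is finite. Since $M$ divides $\cJ$ and $d>\eps$, this is impossible. So we may assume that all points of $\Sigma$ are good.

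\smallskip\noindent\emph{Step 5: blowing up curves.} Fix good charts. Ignoring units, consider the fractional monomials $(b_{ij}/M)^{1/(d-j)}$ with $j<d$ and $b_{ij}\ne0$. After further blow-ups of strata they are totally ordered by divisibility at each point of $\Sigma$. Let $\lambda=x_1^{\lambda_1}x_2^{\lambda_2}$ be the one dividing all others, where $\lambda_2=0$ if $x_2$ is free. Then locally $\Sigma=\{y=\lambda=0\}$.

Blow up the curves $N\cap\{x_i=0\}$ in the boundary $m_i$ times each, in any order, always replacing $N$ by its strict transform. This transform is isomorphic to $N$ and is defined by $y/m$, where $m=x_1^{m_1}x_2^{m_2}$. We claim that on the result
\begin{equation}\label{claim}
\nu(\gamma)\le d,\ \text{ with equality exactly if } |y(\gamma)|<|m(\gamma)| \text{ and } |\lambda(\gamma)|<|m(\gamma)| .
\end{equation}

Put $\rho=\max(|y(\gamma)|,|m(\gamma)|)$. By lemma~\ref{cells}, the new cell is cut out of the old one by $|y-y(\gamma)|<\rho$. For $\rho=1$, the claim is the description of $\Sigma$.

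Let $\rho<1$. On the level set of $t$ use $\bar y=y/c$, where $|c|=\rho$, and a coordinate $\xi$ coming from $N$ with $\xi(\gamma)=0$. If $j<d$ and $b_{ij}\neq0$, then $a_{ij}$ has norm $|b_{ij}(\gamma)|$ and order 0. The exception is $j=0$ in case (II), where $a_{i0}-a_{i0}(\gamma)$ has this norm and order 1. Normalize and reduce the system $z_i-\eps a_{i0}(\gamma)$ as in step 3. We get $P_i\in\CC[[\xi]][\bar y]$ of degree at most $d$ in $\bar y$. Again $\nu(\gamma)$ is the multiplicity of the system $P_i-\eps P_i(q)$ at the reduction $q=(0,q')$ of $\gamma$.

If no $P_i$ involves $\bar y$, this multiplicity is $\eps$. Otherwise some $P_i(0,\bar y)$ is non-constant, and it is at most $d$. If it equals $d$, then $q'=0$ as in step 3, and so no term with $j<d$ survives the reduction. Conversely, these two conditions give multiplicity $d$. They are the two inequalities in \eqref{claim}.

By \eqref{claim}, the closure of the set of 1-points with $\nu=d$ is locally the union of the curves $N\cap\{x_i=0\}$ with $\lambda_i>m_i$. This closure is intrinsic, algebraic and $G$-stable. Each of its irreducible components lies in one boundary component, so it is smooth and has normal crossings with the boundary. Blow up such components as long as there are any. Each blow-up raises one $m_i$ in the charts which it meets. Finitely many charts cover $\Sigma$, so the process stops, with $m_i\ge\lambda_i$ everywhere. Then $\nu<d$ at all arcs, by \eqref{claim}.

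In case (I) the ideal $\fa|_N=(b_{i0})_i$ is monomial, so these curves have the stated form.
\end{proof}

\subsection{Lifting blow-ups}

Let $Y\to X$ be a morphism of models. If $X'\to X$ blows up a stratum, its ideal is monomial on $Y$. Principalizing it gives $Y'=Y\wedge X'$, and no cell or lattice changes. We now treat points and curves.

Suppose that $t=\tau^a$, where the monomial $\tau$ is not a proper power. Expanding a germ $\varphi$ term by term shows that
\begin{equation}\label{series}
\varphi\equiv h(\tau)\bmod M\quad\text{if }\theta\varphi\in(M)\text{ for all log vector fields with }\theta t=0 .
\end{equation}
Here $M$ is any monomial and $h$ is a power series in one variable.

\begin{lem}\label{point}
Assume that $J$ is invertible. Let $X'\to X$ be the blow-up of a $G$-fixed 1-point with ideal $I$. Then $Y$ has a modification $Y'=Y\wedge X'$. The ideal $J'$ of $Y'\to X'$ is invertible, and
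$$|J'(\gamma)|=\min\bigl(1,|J(\gamma)|/|I(\gamma)|\bigr).$$
\end{lem}
\begin{proof}
Write $I=(t,z_1,z_2)$, with $t$ the boundary coordinate. Let $J=(M_1)$, and let $(M_1M_2)$ be the log Jacobian ideal. At a point of $Y$ over $V(I)$, after renumbering the $z_i$, the log vector fields killing $t$ have a basis with
$$\theta_1z_1=M_1,\qquad\theta_1z_2\in(M_1),\qquad\theta_2z_1=0,\qquad\theta_2z_2=M_2\in(M_1).$$
We principalize $I+(M_1)$, $I+(M_2)$ and $I$ in turn. By corollary~\ref{wedge}, it suffices to check that each is elementary when its turn comes.

By \eqref{series}, the first is monomial. So its principalization is log \'etale, and the $\theta_i$ remain a basis. Consider a point where $I$ is not yet invertible. There $I=M_1(t/M_1,z_1/M_1,z_2/M_1)$, and the three quotients vanish. The function $g=z_1/M_1$ is a free coordinate, because $\theta_1g$ is a unit. The field $\theta_2$ is tangent to $\{g=0\}$ and generates the log vector fields on this surface which kill $t$. So \eqref{series} gives $z_2|_{g=0}\equiv h(\tau)\bmod M_2$. As $M_1$ divides $z_2$, it follows that
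$$I+(M_2)=(M_1g,\,t,\,h(\tau),\,M_2).$$
This ideal is elementary.

The fields $\theta_2$ and $(M_2/M_1)\theta_1$ preserve it, so they lift to its principalization. Where $I$ is still not invertible, $I=M_2(t/M_2,z_1/M_2,z_2/M_2)$, and the three quotients vanish. At such a point the two lifted fields, applied to $z_1/M_2$ and $z_2/M_2$, give an invertible triangular matrix. So these functions are free coordinates, and $I$ is elementary.

Finally, restrict the lattices to $\ker dt$. There $L_Y\subset L_X$ has elementary divisors $M_1(\gamma)$ and $M_2(\gamma)$, and $L_{X'}=cL_X$ with $|c|=|I(\gamma)|$. The formula follows from $L_{Y'}=L_Y\cap L_{X'}$. It says that $J'$ has the same absolute value at every arc as the invertible ideal $M_1(I+(M_1))^{-1}$. So the two ideals are equal.
\end{proof}

\begin{lem}\label{ranktwo}
After modifications of $Y$ and $X$, the rank is at least 2 everywhere.
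\end{lem}
\begin{proof}
By lemma~\ref{princ}(II) we may assume that $J$ is invertible. At $p\in V(J)$, the boundary coordinates of $X$ pull back, up to units, to powers $\tau^{c_i}$ of one monomial. The vector $(c_i)$ is proportional to the vector of their vanishing orders along any boundary component through $p$. So only finitely many directions occur. Blow up strata of $X$, as in Euclid's algorithm, until each direction belongs to a boundary component. Then $V(J)$ maps to 1-points. By \eqref{series} the map is locally constant on $V(J)$, so the image is finite. Blow it up, using lemma~\ref{point}. Call all this one round.

Let $Y\to X$ denote the morphism just before the first point blow-up, and let $C$ be the largest multiplicity in the divisor of $J$. We claim that no point of rank one remains after $C$ rounds.

Suppose that the center of $\gamma$ still has rank one after $k$ rounds. In each round its center on the target was blown up. Let $\rho_j$ be the absolute value at $\gamma$ of the ideal of the $j$-th of these points. By lemma~\ref{point},
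$$|J(\gamma)|<\rho_1\cdots\rho_k .$$

Let $(t,z_1,z_2)$ be coordinates at the center of $\gamma$ on $X$. At its center on $Y$, write $t=\tau^a$ and $z_i\equiv h_i(\tau)\bmod J$. Consider the curve germ $\beta(s)=(s^a,h_1(s),h_2(s))$ in $X$ and the arc $\gamma^*=\beta(\tau(\gamma))$. In the cell $B_X(\gamma)$, the distance from $\gamma$ to $\gamma^*$ is at most $|J(\gamma)|$. By lemma~\ref{cells}, the $j$-th blow-up multiplies distances by at most $1/\rho_j$. So the two arcs lie in a common cell through all $k$ rounds.

Hence $\rho_j$ can be computed at $\gamma^*$. The ideal of the $j$-th point has positive integral order on $\beta$, so $\rho_j\le|\tau(\gamma)|$. On the other hand, $\tau$ vanishes on all boundary components through the center, so $\tau^C\in J$. Therefore $|\tau(\gamma)|^C<|\tau(\gamma)|^k$, and $k<C$.
\end{proof}

Now fix a morphism $Y_0\to X_0$ of rank at least 2. Let $\fa$ be the base ideal of the linear system on $X_0$ given by a $G$-linearized very ample bundle on $Y_0$. It is $G$-stable and trivial on $\Omega$, and $Y_0$ is its blow-up.

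\begin{lem}\label{curve}
Let $X$ be a modification of $X_0$, and assume that $Y=Y_0\wedge X$ has rank at least 2 over $X$. Let $X'\to X$ be the blow-up of a curve as in lemma~\ref{princ}(I). Then $Y$ has a modification $Y'=Y\wedge X'$ of rank at least 2 over $X'$.
\end{lem}
\begin{proof}
Locally the curve has ideal $I=(y,u_1)$, and $\fa$ is monomial on $N=\{y=0\}$. Let $\omega_1,\omega_2$ be the basic log forms of the coordinates other than $y$. Let $(M)$ be the log Jacobian ideal of $Y\to X$, and let $\gamma$ have its center on the curve. We claim that $\omega_1,\omega_2$ are independent at the center of $\gamma$ on $Y$, and that on $B_Y(\gamma)$
\begin{equation}\label{bound}
\|y\|\le\max(|y(\gamma)|,|M(\gamma)|).
\end{equation}

If $y$ has no zero on this cell, then $\|y\|=|y(\gamma)|<1$. So the log form $dy$ vanishes at the center, and the independence follows from the rank.

Otherwise, let $\gamma_0$ be a zero. After blow-ups of strata of $N$, the ideal $\fa|_N$ is invertible and $N$ maps to $Y_0$. Hence $B_N(\gamma_0)\subset B_{Y_0}(\gamma_0)\cap B_X(\gamma_0)=B_Y(\gamma)$, and likewise $L_N(\gamma_0)\subset L_Y(\gamma_0)$. This gives the independence. So the two coordinates $\xi$ of $B_N(\gamma_0)$ can be completed to coordinates $(\xi,\eta)$ of $B_Y(\gamma)$, and $\|\partial_\eta y\|=|M(\gamma)|$. The function $y$ has a zero on every line $\xi=\text{const}$. Thus $\|y\|\le|M(\gamma)|$, and the claim is proved.

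By \eqref{bound}, the ideal $I+(M)$ has order 0 on every cell of $Y$. It therefore becomes invertible after blow-ups of strata, as in step 1 of lemma~\ref{princ}. Where $I$ is not invertible, we then have $I=M(y/M,u_1/M)$, and both quotients vanish. There is a log vector field $\theta$ with $\omega_i(\theta)=0$ and $\theta y=M$, so $y/M$ is a free coordinate. Thus $I$ is elementary, and corollary~\ref{wedge} gives $Y'$.

It remains to check the rank. Put $\rho=|I(\gamma)|$. The lattice $L_{X'}$ is given by $|\omega_i|\le1$ and $|dy|\le\rho$. If $\rho\ge|M(\gamma)|$, then \eqref{bound} gives $L_{Y'}=L_Y$, so $\omega_1,\omega_2$ stay independent. If $\rho<|M(\gamma)|$, then \eqref{bound} and a comparison of determinants show that $L_Y$ is given by $|\omega_i|\le1$ and $|dy|\le|M(\gamma)|$. Then $L_{Y'}=L_{X'}$, and the rank is 3.
\end{proof}

\begin{proof}[Proof of proposition~\ref{tor} for $n=3$]
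By lemma~\ref{ranktwo} we may start from $Y_0\to X_0$ as above. Apply lemma~\ref{princ}(I) to $\fa$. Lift its blow-ups one at a time, using lemmas~\ref{point} and~\ref{curve} for points and curves. The rank stays at least 2. We end with modifications $X'$ and $Y'=Y_0\wedge X'$ such that $\fa$ is invertible on $X'$. Then $X'$ maps to $Y_0$. So $L_{Y'}=L_{Y_0}\cap L_{X'}=L_{X'}$ at every arc, which means that $Y'\to X'$ is log \'etale.
\end{proof}

\subsection{The case $n>3$}\label{slices}

All orbits in $X$ have dimension at least $n-3$. So through each point there is a 3-dimensional analytic submanifold $V$ transversal to the orbit. Choose a small ball $\Delta$ in an $(n-3)$-dimensional subspace of $\Lie G$ such that $(\xi,v)\mapsto\exp(\xi)v$ identifies $\Delta\times V$ with a neighborhood of the point. For every model $\pi:X'\to X$, the same formula identifies the preimage of this neighborhood with $\Delta\times\pi^{-1}(V)$. We call $\pi^{-1}(V)$ a slice.

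All $G$-stable ideals are pulled back from the slices. So all morphisms of models are locally products with $\Delta$, and the cells acquire a constant factor $\fm^{n-3}$. Define $J$ by the minors of size $n-1$. Then $J$, $M$ and $\nu$ are intrinsic and restrict to the previous objects on slices.

Now carry out the local arguments above on slices. Call a point good if it has a good chart on some slice. This is $G$-invariant, since translates of slices are slices. The curves which were blown up become smooth $G$-stable subvarieties of codimension 2. The finite sets, namely the bad points and the image of $V(J)$, become closed $G$-stable sets which are discrete on slices. By compactness these are finite unions of closed orbits of codimension 3, hence smooth centers. With these readings the proof is unchanged, and proposition~\ref{tor} follows for all $n$. \qed

\section{Proof of theorems~\ref{main} and~\ref{fact}}

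Two more lemmas are needed. The first removes the small orbits.

\begin{lem}\label{orbits}
Let $G$ act with finite kernel on a smooth projective variety $X$. After blow-ups with smooth $G$-stable centers, every orbit has dimension at least $r(G)$.
\end{lem}
\begin{proof}
Let $\fn\subset\Lie G$ be the ideal generated by one simple factor $\Lie S_i$ of a Levi subalgebra. Then $[\fn,\fn]=\fn$. The functions $\xi\varphi$, for $\xi\in\fn$ and $\varphi\in\cO_X$, generate a non-zero $G$-stable ideal $I$. Principalize these ideals for all $i$.

Suppose that all fields in $\fn$ vanish at a point $p$ of the result, and let $e$ generate $I$ at $p$. Write $\xi e=\chi(\xi)e$. The function $\chi([\xi,\eta])=\xi\chi(\eta)-\eta\chi(\xi)$ vanishes at $p$ for $\xi,\eta\in\fn$. As $\fn$ is perfect, every $\chi(\xi)$ with $\xi\in\fn$ vanishes at $p$. Hence $\fn$ maps $(e)$ into $\fm_pe$. But $I$ is generated by the functions
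$$[\xi,\eta]\varphi=\xi(\eta\varphi)-\eta(\xi\varphi)\in\fm_pe,$$
a contradiction.

So every $S_i$ acts non-trivially on every closed orbit. A closed orbit is a product of flag varieties of the $S_i$, and therefore has dimension at least $r(G)$. Every orbit has a closed orbit in its closure.
\end{proof}

The second lemma rests on \cite[Theorem 2]{TZ}: \emph{two smooth fans in $\ZZ^3$ with the same support have a common refinement which is obtained from each by a sequence of ordinary star subdivisions.} Such a subdivision inserts the sum of the generators of a cone, and corresponds to the blow-up of a stratum.

\begin{lem}\label{oda}
Let $Y\to X$ be a log \'etale morphism of models, and assume that all strata of $X$ have codimension at most 3. Then $X$ and $Y$ have a common modification.
\end{lem}
\begin{proof}
Write $Y$ as the blow-up of an ideal $\fa$ which is trivial on $\Omega$. The smallest monomial ideal containing $\fa$ has the same pull-back to $Y$, hence the same integral closure. So $Y$ is the normalized blow-up of a monomial ideal. It therefore corresponds to a smooth subdivision of the cone complex of $X$ \cite{KKMS}.

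Let $\sigma_1,\sigma_2,\dots$ be the maximal cones of that complex. They have dimension at most 3. Suppose that, after star subdivisions, the two complexes agree on $\sigma_1,\dots,\sigma_{k-1}$. Subdivide both barycentrically. They still agree there, and each of their cones now meets $\sigma_k$ in a single face.

Apply the theorem of \cite{TZ} to the two fans on $\sigma_k$, and perform the same star subdivisions on the whole complexes. Each cone is then subdivided as the join of the subdivision of its face in $\sigma_k$ with the opposite face. So the complexes agree on $\sigma_1,\dots,\sigma_k$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{fact}]
For $n\le2$ the statement is classical, so let $n\ge3$. By lemma~\ref{orbits} we may assume that all orbits in $X$ and $Z$ have codimension at most 3. This persists under equivariant blow-ups. Let $\Omega$ be the largest open set on which the map is an isomorphism. Principalizing the ideals of its complements turns $X$ and $Z$ into models. Principalizing the base ideal turns the map into a morphism. By proposition~\ref{tor}, it becomes log \'etale after modifications of both sides. The strata are $G$-stable, so they have codimension at most 3, and lemma~\ref{oda} applies.
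\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Take $P$, $S$ and $K$ as in notation~\ref{setup}, and $W\to B_0$ as in proposition~\ref{fibration}. By proposition~\ref{tower}, $G/H$ is the open orbit of a tower $Z$ over $Y=Y_W$. Let $\mathcal T_n$ consist of all the toric fibrations
$$Y=G\times_PW\longrightarrow B=G\times_PB_0$$
which arise in this way.

The radical of $G$ acts trivially on $Y$. So $G$ acts through a semisimple group $\bar G\subset\Aut(Y)$, of rank at most $n$. There are finitely many possibilities for $\bar G$, for the conjugacy class of the image $\bar P$ of $P$, and for $S$. Hence there are finitely many for $B_0$ and $B$. Local trivializations of $\bar G\to\bar G/\bar P$ identify $Y\to B$ with a product of $W\to B_0$ and an open subset of $\bar G/\bar P$. So $\mathcal T_n$ has finitely many local types.

Triangulate each $B$ semialgebraically, so finely that every closed simplex lies in one of the sets $O$. The preimages of the simplices are compact semialgebraic sets of finitely many homeomorphism types. By Mayer--Vietoris, the Betti numbers of $Y$ are bounded. Passing to $Z$ multiplies their sum by at most $2^n$.

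Assertions (1), (2) and (3) are propositions~\ref{tower}, \ref{four} and~\ref{infinite}. The factorization is theorem~\ref{fact}.
\end{proof}

\end{document}
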